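# Self-dual orientation data for Calabi–Yau threefolds

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### 1.1 Motivation of the paper

To refine a Donaldson–Thomas invariant from a number to a motive, one needs a square root of the virtual canonical bundle of the moduli stack. To obtain wall-crossing formulas, these square roots must also be compatible with direct sums. Kontsevich and Soibelman [KS] called such a system of square roots *orientation data*. For quivers with potential it is constructed in [KS] and [Da]. For perfect complexes on a projective Calabi–Yau threefold it always exists, by a theorem of Joyce and Upmeier [JU].

There is a parallel theory in which the general linear groups are replaced by orthogonal or symplectic groups, so that one counts objects equipped with a nondegenerate bilinear form. It was developed for quivers by Young [Yo], and in general by Bu [Bu]. Its motivic invariants require *self-dual orientation data*, which we recall in Definition 2.2. For threefolds, [Bu] leaves open both parts of the following question.

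**Question 1.1.** *Is the stack of orthogonal or symplectic complexes on a Calabi–Yau threefold orientable? Does it carry self-dual orientation data?*

We answer this for smooth complex projective threefolds $X$ satisfying
$$K_X\cong\mathcal O_X,\qquad H^1(X,\mathbb Z)=0,\qquad H^*(X,\mathbb Z)\text{ is torsion-free}. \tag{$*$}$$
Fix a line bundle $L$, and write $\ell\in H^2(X,\mathbb Z/2)$ for its first Chern class. Let $\mathcal N$ be the stack of perfect complexes with a nondegenerate $L$-valued form. We take the form to be symmetric in the *orthogonal case* and antisymmetric in the *symplectic case*.

Two groups built from algebraic cycles enter the answer.

- $\Gamma\subset H^3(X,\mathbb Z)$ is the lattice of the algebraic intermediate Jacobian, that is, of the Abel–Jacobi image of the algebraically trivial 1-cycles.
- $\Delta\subset H^3(X,\mathbb Z/2)$ is the image of the algebraic K-group $K_1(X;\mathbb Z/2)$ in the topological K-group $K^{-1}(X;\mathbb Z/2)=H^3(X,\mathbb Z/2)$.

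We will see that $\Delta$ contains $\Gamma/2\Gamma$, with equality if $K_0(X)$ modulo algebraic equivalence has no 2-torsion.

**Theorem 1.2.** *Let $X$ satisfy $(*)$.*

1. *In the orthogonal case the following are equivalent: $\mathcal N$ is orientable; self-dual orientation data exists; $L$ is not a square.*
2. *In the symplectic case, $\mathcal N$ is orientable if and only if (A) and (B) hold, and self-dual orientation data exists if and only if (A) and (C) hold, where the conditions are:*
   - **(A)** *the only solutions $x\in H^2(X,\mathbb Z/2)$ of $x^2=\ell x$ are $0$ and $\ell$;*
   - **(B)** *$a\cdot a'$ is even for all $a,a'\in\Gamma$;*
   - **(C)** *$a\cdot b=0$ in $\mathbb Z/2$ for all $a\in\Gamma$ and $b\in\Delta$.*

On a quintic there are four cases, up to twisting. Exactly three of them admit self-dual orientation data when the quintic is very general. On the Fermat quintic one of these three fails even to be orientable, so the answer to Question 1.1 is not deformation invariant.

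We do not treat threefolds outside $(*)$, or dualities involving an involution of $X$. Compatibility will mean the existence of an isomorphism of square roots, and we impose no associativity condition on these isomorphisms.

### 1.2 Structure of the paper

Section 2 gives the definition and two examples, worked by hand, of what can go wrong. Section 3 collects the background from K-theory. The strategy of passing to smooth bundles is taken from [JU]. The way we calculate twisted $KO$-groups is familiar from the study of Witt groups; see [Zi].

Section 4 decides orientability. Here the Quillen–Lichtenbaum theorem tells us which topological obstructions are seen by algebraic families. In Section 5 we construct self-dual orientation data, and Section 6 contains examples.

### 1.3 Notation and conventions

Throughout, $X$ satisfies $(*)$, a volume form is fixed, and functors are derived. Since $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$, we have $\operatorname{Pic}X=H^2(X,\mathbb Z)$. So $L$ is a square exactly when $\ell=0$.

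By Voisin's integral Hodge theorem for such threefolds [Vo], the group $H^4(X,\mathbb Z)$ is generated by classes of curves. Hence the map $K_0(X)\to K^0(X)$ from algebraic to topological K-theory is onto.

An *orientation* of a line bundle $K$ is a line bundle $o$ with an isomorphism $o^{\otimes2}\cong K$, taken up to isomorphism. Orientations exist exactly when $c_1(K)$ vanishes modulo 2, and they then form a torsor under $H^1(-,\mathbb Z/2)$. By the comparison of étale and singular cohomology, orientations on a complex algebraic stack $\mathcal Y$ are the same as orientations on its topological realisation $|\mathcal Y|$. We use two elementary facts.

- **(O1)** An isomorphism $K\cong K'\otimes\Lambda^{\otimes2}$ identifies orientations of $K$ with orientations of $K'$. The identification depends only on the homotopy class of the isomorphism, so Koszul signs may be ignored.
- **(O2)** Let $f_t:T\to Y$ be a homotopy from a map $f$ to itself, and let $K$ be a line bundle on $Y$. Transport along $f_t$ changes an orientation of $f^*K$ by a class in $H^1(T,\mathbb Z/2)$. Its value on a loop $\gamma$ is the degree of $K$ on the torus $f_t\circ\gamma$, modulo 2.

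## 2 Self-dual complexes and the role of orientation data

### 2.1 The definition of self-dual orientation data

For a family $V$ of perfect complexes on $X$, put $\lambda(V)=\det R\Gamma(X,V)$. Since the dimension is odd, Serre duality gives an isomorphism
$$\sigma_V:\lambda(V)\to\lambda(V^\vee),\qquad \sigma_{V^\vee}\sigma_V=\pm1 .$$
In this way $\lambda(V)$ is an orientation of $\lambda(V\oplus V^\vee)$. The next lemma is an elementary case of the principle that such a square root does not depend on the Lagrangian used to define it [Da, §8.1].

**Lemma 2.1.** *The summands $V\oplus W$ and $V\oplus W^\vee$ of $V\oplus V^\vee\oplus W\oplus W^\vee$ define the same orientation of its determinant line.*

*Proof.* The isomorphism $1\otimes\sigma_W$ intertwines the two squaring maps up to the sign $\sigma_{W^\vee}\sigma_W$. ∎

Let $\mathcal M$ be the stack of perfect complexes on $X$. The virtual canonical bundles of $\mathcal M$ and $\mathcal N$ are
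$$K(E)=\lambda(\mathcal End\,E),\qquad K^{sd}(F)=\lambda(\mathfrak g_F),$$
where $\mathfrak g_F$ is the anti-self-adjoint summand of $\mathcal End\,F$. An orientation of either stack means an orientation of this line bundle. For an orthogonal direct sum we have
$$K^{sd}(F_1\perp F_2)\cong K^{sd}(F_1)\otimes K^{sd}(F_2)\otimes\lambda(\mathcal Hom(F_1,F_2)). \tag{1}$$

Put $DE=\mathcal Hom(E,L)$, and let $H(E)=E\oplus DE$ carry the hyperbolic form. We lose nothing by leaving out an even shift of $D$: shifting all objects by one changes that shift by two and exchanges the orthogonal and symplectic cases.

Give $E$ weight $1$, $DE$ weight $-1$ and $F$ weight $0$. The positive-weight part of $\mathfrak g_{H(E)\perp F}$ is
$$\mathfrak n(E,F)=\mathcal Hom(F,E)\oplus S(E),$$
where $S(E)$ is the anti-self-adjoint summand of $\mathcal Hom(DE,E)$. The negative-weight part is its dual. We obtain
$$K^{sd}(H(E)\perp F)\cong K(E)\otimes K^{sd}(F)\otimes\lambda(\mathfrak n(E,F))^{\otimes2}. \tag{2}$$
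In the same way,
$$K(E\oplus E')\cong K(E)\otimes K(E')\otimes\lambda(\mathcal Hom(E',E))^{\otimes2}. \tag{3}$$

**Definition 2.2** ([Bu]). *Self-dual orientation data* is a pair of orientations $o$ of $\mathcal M$ and $o^{sd}$ of $\mathcal N$, such that the orientations of the two sides of (2) agree on $\mathcal M\times\mathcal N$, and those of the two sides of (3) agree on $\mathcal M\times\mathcal M$.

**Remark 2.3.** It is enough to check (2). Indeed, apply it to both sides of $H(E\oplus E')\perp0=H(E)\perp H(E')$. The identity
$$S(E')\oplus\mathfrak n(E,H(E'))=S(E\oplus E')\oplus\mathcal Hom(E',E)$$
then gives the condition on (3).

### 2.2 Two basic examples

Multiplication in the Koszul complex of a regular sequence of length $2r$ gives a graded-symmetric form with values in a line bundle shifted by $2r$. After shifting the complex by $-r$ we get an unshifted form, which is symmetric for $r$ even and antisymmetric for $r$ odd.

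In particular, let $i:C\to X$ be a smooth connected curve, and let $\theta$ be a line bundle with $\theta^{2}\cong K_C\otimes L|_C$. Then
$$i_*\theta[-1]\ \text{ is a symplectic complex}. \tag{4}$$
Grothendieck duality supplies the form. Its sign can be checked locally, where the complex is a Koszul complex.

**Example 2.4.** Take the orthogonal case with $L$ a square. After twisting we may assume $L=\mathcal O_X$. For a point $z\in X\times\mathbb P^1$, the complex $P=\mathcal O_z[-2]$ is a family of orthogonal complexes over $\mathbb P^1$.

By (1), the degrees of $K^{sd}$ on the families $P$ and $\mathcal O_X\perp P$ differ by $\deg\lambda(P)=1$. One of these degrees is odd, so $\mathcal N$ is not orientable.

**Example 2.5.** Take the symplectic case with $L=\mathcal O_X$, on a smooth quintic
$$x_0^5+x_1^5+f(x_2,x_3,x_4)=0 .$$
Let $C$ be the plane quintic $x_0=x_1=0$. For each $\zeta$ with $\zeta^5=-1$, the hyperplane $x_1=\zeta x_0$ cuts out a cone over $C$. Two different cones meet exactly along $C$, and do so transversally.

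Fix two cones, and let $C^\circ$ be the complement of a point in $C$. The group $\operatorname{Pic}C^\circ$ is divisible, so the relative canonical bundle of each family of rulings has a square root over $C^\circ$. The construction (4) therefore gives two families $F_1,F_2$ of symplectic complexes over $C^\circ$.

Consider $F_1\perp F_2$ over $C^\circ\times C^\circ$. By transversality, $R\Gamma(X,\mathcal Hom(F_1,F_2))$ is a shift of a line bundle on the diagonal. The first two factors in (1) are pulled back from affine curves, so their Chern classes vanish. Thus $c_1(K^{sd})$ modulo 2 is the class of the diagonal in
$$H^2(C^\circ\times C^\circ,\mathbb Z/2)=H^1(C,\mathbb Z/2)^{\otimes2},$$
which is nonzero. Orientability can therefore fail already on the open substack of shifts of semistable one-dimensional sheaves of degree two.

## 3 Background on K-theory

### 3.1 What is the space of self-dual complexes?

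Let $\mathcal A$ be the space classifying continuous families of bounded complexes of smooth complex vector bundles on $X$. Precisely, it is the realisation of the simplicial space whose $n$th term is the space of perfect modules over $C^0(\Delta^n_{\rm top},C^\infty(X))$. Define $\mathcal B$ in the same way, using self-dual modules. Forgetting the holomorphic structure gives maps
$$|\mathcal M|\to\mathcal A,\qquad|\mathcal N|\to\mathcal B,$$
which commute with sums, duals and tensor operations.

The line bundle $\lambda$ is defined on $\mathcal A$ as the determinant line of the twisted Dirac operator $\bar\partial+\bar\partial^*$, and $\sigma$ is defined by transposing that operator. On algebraic families these recover the determinant of cohomology and Serre duality, compatibly with direct sums. This is the comparison on which [JU] rests; see also [BGS].

Consequently $K$, $K^{sd}$ and the isomorphisms (1)–(3) are all pulled back from $\mathcal A$ and $\mathcal B$. For a family over a closed oriented surface $\Sigma$, the families index theorem gives
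$$\deg\lambda(V)=\int_{X\times\Sigma}\operatorname{ch}(V)\operatorname{td}(X). \tag{5}$$

Write $\mathbf K(X)$ for the algebraic K-theory space, and $\mathbf{GW}(X)$ for the Grothendieck–Witt space of our chosen forms [Sch]. Put
$$R^j=\widetilde{KO}{}^{\,j+2}(\operatorname{Thom}L).$$
Let $e=0$ in the orthogonal case and $e=4$ in the symplectic case.

**Lemma 3.1.** *There are maps of infinite loop spaces*
$$\mathbf K(X)\to|\mathcal M|\to\mathcal A,\qquad \mathbf{GW}(X)\to|\mathcal N|\to\mathcal B,$$
*commuting with $H$ and with the map $U$ that forgets the form. For $j\ge0$,*
$$\pi_j\mathcal A=K^{-j}(X),\qquad\pi_j\mathcal B=R^{e-j}.$$
*Under the Thom and Bott isomorphisms, $H$ is realification and $U$ is complexification.*

*Proof.* For $\mathcal M$ and $\mathcal A$ this is Blanc's argument [Bl]. The monoid $\pi_0|\mathcal M|$ is a group, since $E\oplus E[1]$ deforms to zero. The Rees construction retracts flags onto their associated graded objects. So the realisation of Waldhausen's $S_\bullet$-construction is the classifying space of $|\mathcal M|$.

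The Grothendieck–Witt space is the homotopy fibre of the map from the Hermitian $S_\bullet$-construction to the ordinary one [Sch]. The $n$th term of the former consists of self-dual objects with an isotropic flag of length $n$, and the Rees construction retracts it onto $\mathcal M^n\times\mathcal N$. Its realisation is therefore the homotopy quotient of $|\mathcal N|$ by $|\mathcal M|$, and the fibre over the classifying space of $|\mathcal M|$ is $|\mathcal N|$. This gives the map from $\mathbf{GW}(X)$.

The same argument identifies $\mathcal B$ with the topological Grothendieck–Witt space, which can be computed using vector bundles [Sch]. A Hermitian metric turns an $L$-valued form into an $L$-twisted real or quaternionic structure. This is the usual identification of topological Hermitian K-theory with twisted $KO$-theory; see [Ka], [Zi]. ∎

Since $H^1(X)=H^5(X)=0$, the Chern character gives an isomorphism
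$$a:\pi_1\mathcal A=K^{-1}(X)\xrightarrow{\ \sim\ }H^3(X,\mathbb Z).$$
We also write $a(\gamma)$ for the image of a loop $\gamma$ in $|\mathcal M|$, $|\mathcal N|$ or $\mathcal B$. This class is a Künneth component of $\operatorname{ch}_2$, so
$$a(H\gamma)=2a(\gamma). \tag{6}$$

### 3.2 Finite coefficients

The space $|\mathcal M|$ is the semi-topological K-theory space of $X$ [Bl], [AH]. In particular, $\pi_0|\mathcal M|$ is $K_0(X)$ modulo algebraic equivalence. We use the following published results.

**Theorem 3.2.** *Let $m\ge2$ and $j\ge1$.*

1. *The map $K_j(X;\mathbb Z/m)\to\pi_j(|\mathcal M|;\mathbb Z/m)$ is an isomorphism* [FW1].
2. *The map $K_j(X;\mathbb Z/m)\to\pi_j(\mathcal A;\mathbb Z/m)$ is an isomorphism for $j\geq2$ and is injective for $j=1$. This is the Quillen–Lichtenbaum theorem in dimension three* [PW], [Voe].
3. *If $m$ is a power of 2, then with $\mathbb Z/m$-coefficients the Grothendieck–Witt spectrum of $(X,L)$ is the homotopy fixed point spectrum for the action of duality on algebraic K-theory* [BKSØ].

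We need the following form of the Hermitian Quillen–Lichtenbaum theorem of [BKSØ].

**Corollary 3.3.** *For $m=2,4$, the map $GW_2(X;\mathbb Z/m)\to\pi_2(\mathcal B;\mathbb Z/m)$ is onto. The map $GW_1(X;\mathbb Z/m)\to\pi_1(\mathcal B;\mathbb Z/m)$ is injective, and its image consists of the classes that $U$ sends into the image of $K_1(X;\mathbb Z/m)$.*

*Proof.* Let $\Phi$ be the fibre of the map of spectra from algebraic to topological K-theory, with $\mathbb Z/m$-coefficients. By Theorem 3.2(2), $\pi_j\Phi=0$ for $j>0$. Hence $\pi_j(\Phi^{hC_2})=0$ for $j>0$, and $\pi_0(\Phi^{hC_2})\to\pi_0\Phi$ is injective.

Now compare the long exact sequences of the two fibres, using Theorem 3.2(3) and its classical topological counterpart $KO\simeq KU^{hC_2}$. ∎

**Lemma 3.4.** *We have $a(\pi_1|\mathcal M|)=\Gamma$, and there is an exact sequence*
$$0\to\Gamma/2\Gamma\to\Delta\to(\pi_0|\mathcal M|)[2]\to0 .$$

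*Proof.* The rational Chern character identifies the image of $\pi_1|\mathcal M|$ with the image of the morphic cohomology group $L^2H^3(X)$ [FW2]. Rationally, the latter image is spanned by the cylinder classes of families of 1-cycles over smooth projective varieties [Fr]. So it is $\Gamma\otimes\mathbb Q$.

By parts (1) and (2) of Theorem 3.2, the map $\pi_1|\mathcal M|/m\to H^3(X,\mathbb Z)/m$ is injective for every $m$. Thus the integral image is saturated, and it equals $\Gamma$. The exact sequence is the universal coefficient sequence for $\pi_1(|\mathcal M|;\mathbb Z/2)\cong\Delta$. ∎

### 3.3 The first three homotopy groups of $\mathcal B$

Consider the following complex, with $\mathbb Z/2$-coefficients and differential $Sq^2+\ell$:
$$H^0(X)\xrightarrow{\,1\mapsto\ell\,}H^2(X)\xrightarrow{\,x\mapsto x^2+\ell x\,}H^4(X)\xrightarrow{\,y\mapsto\ell y\,}H^6(X). \tag{7}$$
Here $Sq^2$ vanishes on $H^4$ because $X$ is spin. For the same reason $x^2x'+xx'^2=Sq^2(xx')=0$, so (7) is self-dual under Poincaré duality. Condition (A) says that it is exact at $H^2$, and this is equivalent to exactness at $H^4$.

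Call the duality *admissible* if we are in the orthogonal case with $\ell\ne0$, or in the symplectic case with (A) satisfied.

**Proposition 3.5.** *Suppose the duality is admissible.*

1. *The map $a:\pi_1\mathcal B\to H^3(X,\mathbb Z)$ is injective. Its image lies in $2H^3(X,\mathbb Z)$ in the orthogonal case, and it is onto in the symplectic case.*
2. *The group $\pi_2\mathcal B$ is generated by $H(\pi_2\mathcal A)$ and torsion.*
3. *The map $H:\pi_0\mathcal A\to\pi_0\mathcal B$ is onto, with kernel $(1-D)\pi_0\mathcal A$.*

*Proof.* We use the Atiyah–Hirzebruch spectral sequence
$$E_2^{p,q}=H^p(X,KO^q(\mathrm{pt}))\Rightarrow R^{p+q}.$$
Only $p=0,2,3,4,6$ occur. The differential $d_2$ leaving the rows $q\equiv0,-1\pmod 8$ is $Sq^2+\ell$, preceded in the first case by reduction modulo 2. We also use Bott's exact sequence
$$K^j(X)\xrightarrow{r}R^j\xrightarrow{\eta}R^{j-1}\xrightarrow{c}K^{j-1}(X)\cong K^{j+1}(X)\xrightarrow{r}R^{j+1}, \tag{8}$$
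in which $r$ is realification, $c$ is complexification, and $2\eta=0$.

*The orthogonal case.* The terms contributing to $R^{-1}$ are $E^{0,-1}$ and $E^{3,-4}$. The first does not survive, since $d_2(1)=\ell\ne0$. Differentials have torsion image, so none hits the torsion-free group $E^{3,-4}$. Thus $R^{-1}$ is a subgroup of $H^3(X,\pi_4KO)$. Complexification is multiplication by 2 on $\pi_4$, which proves (1).

The only term contributing to $R^{-3}$ is $E^{6,-9}$. It is killed by the surjection $\ell:H^4\to H^6$. So $R^{-3}=0$, and (8) shows that $r$ maps onto $R^{-2}$. This proves (2).

*The symplectic case.* The terms contributing to $R^3$ are $E^{3,0}$ and $E^{4,-1}$. The second vanishes at $E_3$, by exactness of (7) at $H^4$.

The only possible differential leaving $E^{3,0}$ is $d_3$, with target $E_3^{6,-2}$. If $\ell\ne0$, this target is zero. If $\ell=0$, the spin pushforward to a point splits off the top cell of $X$ in $KO$-theory, so no differential hits the column $p=6$. Hence $R^3=H^3(X,\pi_0KO)$. Complexification is an isomorphism on $\pi_0$, which proves (1).

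The terms contributing to $R^1$ are $E^{2,-1}$ and $E^{3,-2}$. The first vanishes at $E_3$ by (A). The second is $\eta^2E^{3,0}$, and all of $E^{3,0}$ survives. Thus $R^1=\eta^2R^3$. Given $u\in R^2$, write $\eta u=\eta^2v$. By (8), $u-\eta v$ lies in the image of $r$, and $\eta v$ is torsion. This proves (2).

*Part (3), in both cases.* By (1), $R^{e-1}$ is torsion-free. So $\eta$ vanishes on $R^e$, and $r$ maps onto $R^e$. By (8) its kernel is $c(R^{e-2})$. Since $c$ kills torsion, (2) shows that this is $cr(K^{e-2}(X))$. Conjugation negates the Bott class, so this last group corresponds to $(1-D)K^0(X)$. ∎

## 4 Orientability

### 4.1 Spheres and tori

**Proposition 4.1.** *Suppose the duality is admissible. Then $K^{sd}$ has even degree on every 2-sphere in $\mathcal B$. On a torus with basic loops $\gamma_1,\gamma_2$, its degree is $a(\gamma_1)\cdot a(\gamma_2)$ modulo 2.*

*Proof.* By Proposition 3.5(3), every component of $\mathcal B$ is obtained from the identity component by adding a fixed hyperbolic complex. By (2), this operation does not change degrees modulo 2. We may therefore work in the identity component.

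The degree is a homomorphism $\pi_2\mathcal B\to\mathbb Z$, so it kills torsion. If $E\in\pi_2\mathcal A$, then $\operatorname{ch}(E)$ is divisible by the generator of $H^2(S^2)$, and so $\operatorname{ch}(\mathcal End\,E)=0$. By (2) and (5), the degree on $H(E)$ is even. Proposition 3.5(2) now gives the first claim.

Two tori with the same basic loops differ in homology by a sphere, by Hopf's exact sequence $\pi_2\to H_2\to H_2(\pi_1)$. So we may take the torus to be $F_1\perp F_2$, where $F_i$ is the family over a circle given by $\gamma_i$. The first two factors in (1) have degree zero. By (5), the third has degree $\pm a(\gamma_1)\cdot a(\gamma_2)$. ∎

**Corollary 4.2.** *In the orthogonal case with $\ell\ne0$, the space $\mathcal B$ is orientable. In the symplectic case with (A) and (B), the connected cover with fundamental group $\Gamma$ of each component of $\mathcal B$ is orientable. In both cases $\mathcal N$ is orientable.*

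*Proof.* These components and covers have free abelian fundamental group. So their $H_2$ is generated by spheres and tori, and $H^2(-,\mathbb Z)=\operatorname{Hom}(H_2,\mathbb Z)$. By Propositions 3.5(1) and 4.1, $c_1(K^{sd})$ is even on the generators.

In the symplectic case, Lemma 3.4 gives $a(\pi_1|\mathcal N|)\subset\Gamma$. Hence each component of $|\mathcal N|$ lifts to the corresponding cover. ∎

Together with Example 2.4, this decides orientability in the orthogonal case.

### 4.2 The symplectic obstructions are algebraic

**Proposition 4.3.** *In the symplectic case, if (A) fails then $\mathcal N$ is not orientable.*

*Proof.* Choose $x\in H^2(X,\mathbb Z)$ whose reduction solves $x^2=\ell x$ and is different from $0$ and $\ell$. As an element of $E_2^{2,0}$ it is killed by $d_2$, and all later differentials have zero target. It therefore gives a sphere $\xi\in R^2=\pi_2\mathcal B$ with
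$$\operatorname{ch}(\xi)=\pm x\otimes[S^2]+\text{terms of higher degree}.$$

By Poincaré duality there is $y\in H^4(X,\mathbb Z)$ with $\ell\cdot y$ even and $x\cdot y$ odd. We claim that $y$ is congruent modulo 2 to the class of a smooth connected curve $C$.

Since $y$ is algebraic, it is the second Chern class of an element of $K_0(X)$. Write this element as $[V]-N[\mathcal O(-m)]$, with $m$ even and $V$ a vector bundle of rank at least two. After a large even twist, $V$ is ample and globally generated, and $c_2(V)\equiv y$ modulo 2. The degeneracy locus of $\operatorname{rk}V-1$ general sections is smooth by Bertini's theorem and connected by [FL]. This proves the claim.

The degree of $K_C\otimes L|_C$ is even, so (4) gives a symplectic complex $F$ supported on $C$. By (1) and (5), the degrees of $K^{sd}$ on the spheres $\xi$ and $F\perp\xi$ differ by $\pm x\cdot[C]$. One of these two degrees is therefore odd.

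Let $\kappa:\mathbb{RP}^2\to S^2$ collapse the 1-skeleton. The map $\xi\circ\kappa$ represents the reduction of $\xi$ in $\pi_2(\mathcal B;\mathbb Z/2)$. By Corollary 3.3 it lifts, up to homotopy, to $\mathbf{GW}(X)$, and hence to $|\mathcal N|$. Since $F$ is algebraic, $(F\perp\xi)\circ\kappa$ lifts too.

Finally, $\kappa$ is an isomorphism on $H^2(-,\mathbb Z/2)$. So $c_1(K^{sd})$ is nonzero modulo 2 on one of the two lifts. ∎

**Lemma 4.4.** *In the symplectic case with (A), the map $a:\pi_1|\mathcal N|\to\Gamma/2\Gamma$ is onto.*

*Proof.* Let $\gamma\in\pi_1|\mathcal M|$. By Proposition 3.5(1) there is $\tilde\gamma\in\pi_1\mathcal B$ with $a(\tilde\gamma)=a(\gamma)$. Theorem 3.2 and Corollary 3.3 give a class
$$g\in\pi_1(|\mathcal N|;\mathbb Z/4)$$
that maps to the reduction of $\tilde\gamma$, and for which $Ug$ is the reduction of $\gamma$. In particular, its boundary $\partial g\in\pi_0|\mathcal N|$ satisfies $U\partial g=0$.

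Since $-1$ is a square in $\mathbb C$, we have $F\perp F\cong H(UF)$ for every self-dual complex $F$. The reduction of $g$ modulo 2 therefore has boundary
$$2\,\partial g=HU\partial g=0 .$$
So this reduction comes from a loop in $|\mathcal N|$. The class of that loop is congruent to $a(\gamma)$ modulo $2H^3(X,\mathbb Z)\cap\Gamma=2\Gamma$. ∎

If (A) holds and (B) fails, Lemma 4.4 gives two loops in $|\mathcal N|$ whose classes have odd intersection number. Their orthogonal sum is a torus on which $K^{sd}$ has odd degree, by Proposition 4.1. This completes the proof of the statements about orientability in Theorem 1.2.

## 5 The construction of self-dual orientation data

### 5.1 Translating an orientation

Everything in this subsection applies both to the pair $(\mathcal A,\mathcal B)$ and to the pair $(|\mathcal M|,|\mathcal N|)$. We use the notation of the first.

For a fixed complex $G$, let $\tau_G(F)=H(G)\perp F$. By (2), an orientation on the component of $\tau_G(F)$ gives an orientation on the component of $F$. We denote this operation by $\tau_G^*$.

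**Lemma 5.1.** *The operations $\tau_G^*$ define an action of $\pi_0\mathcal A$ on the set of oriented components of $\mathcal B$. The subgroup $(1-D)\pi_0\mathcal A$ acts trivially.*

*Proof.* The isomorphism (2) is defined along paths of complexes $G$. So $\tau_G^*$ depends only on the component of $G$.

As a function of $F$, the complex $\mathfrak n(G,F)$ is $\mathcal Hom(F,G)$ plus a constant complex. This is additive in $G$, so $\tau^*_{G\oplus G'}=\tau_G^*\tau_{G'}^*$ and $\tau_0^*=1$.

The isometry $H(DG)\cong H(G)$ replaces $\mathfrak n(G,F)$ by its dual. Hence $\tau^*_{DG}=\tau_G^*$, by Lemma 2.1. ∎

We may also fix $F$ in (2) and let $E$ vary. An orientation $o^{sd}$ then gives an orientation $o_F$ of $\mathcal A$, which depends only on the component of $F$.

**Lemma 5.2.** *The orientation $o_{H(G)}$ obtained from $o^{sd}$ equals the orientation $o_0$ obtained from $\tau_G^*o^{sd}$.*

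*Proof.* Both come from the family $H(E)\perp H(G)$. Up to constant complexes, the first construction divides by the determinant line of
$$S(E)\oplus\mathcal Hom(DG,E)\oplus\mathcal Hom(G,E),$$
and the second by that of
$$S(E)\oplus\mathcal Hom(DE,G)\oplus\mathcal Hom(E,G).$$
The middle terms are the same summand of $\mathfrak g_{H(E)\perp H(G)}$, and the last terms are dual summands. Now apply Lemma 2.1. ∎

**Lemma 5.3.** *An orientation $o^{sd}$ belongs to self-dual orientation data if and only if*

- **(I)** *$\tau_G^*o^{sd}=o^{sd}$ for every $G$, and*
- **(II)** *$o_F=o_0$ for every $F$.*

*Proof.* Taking $F=0$ in (2) forces $o=o_0$. On a product of two components, the orientations of the two sides of (2) differ by a class in $H^1(-,\mathbb Z/2)$. Such a class vanishes exactly when it vanishes on a slice in each direction. These two conditions are (I) and (II). Remark 2.3 takes care of (3). ∎

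### 5.2 The orthogonal case

*Proof of Theorem 1.2(1).* If $L$ is a square, then $\mathcal N$ is not orientable, by Example 2.4.

Suppose $\ell\neq0$. By Corollary 4.2 we can orient the identity component of $\mathcal B$. By Proposition 3.5(3), the group $\pi_0\mathcal A/(1-D)\pi_0\mathcal A$ acts simply transitively on $\pi_0\mathcal B$. Lemma 5.1 therefore extends our choice to an orientation of $\mathcal B$ satisfying (I).

Every component of $\mathcal B$ contains a hyperbolic complex, so Lemma 5.2 gives (II). We obtain self-dual orientation data on $(\mathcal A,\mathcal B)$, which we pull back to $(\mathcal M,\mathcal N)$. ∎

### 5.3 The symplectic case

From now on assume (A) and (B). They are necessary for the existence of self-dual orientation data by Section 4, and (C) implies (B) by Lemma 3.4. Here $\mathcal B$ itself is not orientable, since the intersection form on $H^3(X,\mathbb Z)$ is unimodular. We work instead with the covers of Corollary 4.2.

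Let $f:T\to\mathcal B$ be a family with $T$ connected and $a(f_*\pi_1T)\subset\Gamma$. Call an orientation of $f^*K^{sd}$ *standard* if it is pulled back from an orientation of the cover, along a lift of $f$. Two lifts differ by a deck transformation, so we may always use one fixed lift. Hence any two standard orientations differ by a class pulled back from $\operatorname{Hom}(\Gamma,\mathbb Z/2)$.

The operations $\tau_G^*$ preserve standard orientations, because $\tau_G$ lifts to the covers and (2) is defined there.

**Lemma 5.4.** *An orientation of $\mathcal N$ that is standard on every component satisfies (II).*

*Proof.* Fix a component of $|\mathcal M|$, and let $F$ be any point of $\mathcal B$. By (6), the loops in the family $E\mapsto H(E)\perp F$ have classes in $2\Gamma$. This family therefore has exactly one standard orientation.

This defines $o_F$ for every $F\in\mathcal B$, extending the definition for algebraic $F$. By uniqueness, $o_F$ is constant along paths in $\mathcal B$. By Proposition 3.5(3), we may then assume $F=H(G)$ with $G\in\mathcal A$. Since $\tau_G^*$ preserves standard orientations, the calculation of Lemma 5.2 gives $o_F=o_0$. ∎

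It remains to arrange (I). The stabiliser in $\pi_0|\mathcal M|$ of any component of $\mathcal N$ is
$$Z=\ker\big(H:\pi_0|\mathcal M|\to\pi_0|\mathcal N|\big).$$
Let $Z_0\subset Z$ consist of the classes that vanish in $\pi_0\mathcal A$. Proposition 3.5(3) and the surjectivity of $K_0(X)\to K^0(X)$ give
$$Z=Z_0+(1-D)\pi_0|\mathcal M| .$$
By Lemma 5.1, we need only understand the action of $Z_0$.

For $[G]\in Z_0$, choose a path $p$ from $0$ to $G$ in $\mathcal A$, and a path $q$ from $0$ to $H(G)$ in $|\mathcal N|$. Together they give a loop in $\mathcal B$, and we put
$$b(G)=a\big(q\cdot H(p)^{-1}\big)\in H^3(X,\mathbb Z).$$
By (6) and Lemma 3.4, the class of $b(G)$ modulo $2H^3(X,\mathbb Z)+\Gamma$ does not depend on the paths.

**Lemma 5.5.** *For $[G]\in Z_0$, the operation $\tau_G^*$ changes every orientation of every component of $\mathcal N$ by the class*
$$\gamma\longmapsto a(\gamma)\cdot b(G)\pmod 2 .$$

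*Proof.* Let $o^{sd}$ be an orientation of the component. Its restriction to the family $F\mapsto H(G)\perp F$ is the transport of $o^{sd}$ along the homotopy $q\perp F$, because this homotopy stays in $|\mathcal N|$.

Next we apply (2) to obtain an orientation of $K^{sd}(F)$. This is the same as transporting back along $H(p)\perp F$, because (2) is defined along $p$ and is the identity at $0$.

Thus $\tau_G^*$ is transport around a self-homotopy in $\mathcal B$ whose trace has class $b(G)$. The result follows from (O2) and Proposition 4.1. ∎

**Lemma 5.6.** *Modulo $\Gamma/2\Gamma$, the reductions of the classes $b(G)$, for $[G]\in Z_0$, are exactly the elements of $\Delta$.*

*Proof.* We first show that $Z_0=(\pi_0|\mathcal M|)[2]$.

Let $[G]\in Z_0$. It has rank zero and trivial determinant, so its class in $K_0(X)$ is supported in dimension at most one. Duality fixes the class of a curve up to classes of points. Hence $[DG]-[G]$ is a multiple of the class of a point in $\pi_0|\mathcal M|$. This multiple is zero, since $G$ is topologically trivial. Therefore $2[G]=UH[G]=0$.

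Conversely, suppose $2[G]=0$. Then $G$ is topologically trivial, as $K^0(X)$ is torsion-free. By Theorem 3.2(1), $[G]$ is the boundary of a class $k\in K_1(X;\mathbb Z/2)$. The image of $k$ in $\pi_1(\mathcal A;\mathbb Z/2)$ is the reduction of a loop. By (6) and Proposition 3.5(1), $H$ sends every loop into $2\pi_1\mathcal B$. So $Hk$ vanishes in $\pi_1(\mathcal B;\mathbb Z/2)$, and then $Hk=0$ by Corollary 3.3. Taking boundaries gives $H[G]=0$.

Now let $[G]\in Z_0$, and choose a path $u$ from $0$ to $G\oplus G$ in $|\mathcal M|$. The pair $(G,u)$ represents a class in $\pi_1(|\mathcal M|;\mathbb Z/2)$. Its image in $\Delta$ is the reduction of
$$b_u=a\big(u\cdot(p\oplus p)^{-1}\big).$$
By what we have just proved, every element of $\Delta$ arises in this way.

The loop $H(u)\cdot(q\perp q)^{-1}$ lies in $|\mathcal N|$, and by (6) its class is $2b_u-2b(G)$. This class therefore belongs to $\Gamma$. Since $\Gamma$ is saturated, $b_u-b(G)\in\Gamma$. ∎

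*Proof of Theorem 1.2(2).* Orientability was decided in Section 4.

Suppose that self-dual orientation data exists. By (I) and Lemma 5.5, $a(\gamma)\cdot b(G)$ is even for all loops $\gamma$ in $|\mathcal N|$ and all $[G]\in Z_0$. Lemmas 4.4 and 5.6, together with (B), now give (C).

Conversely, suppose (A) and (C) hold. By Lemmas 5.1, 5.5 and 5.6, the stabiliser $Z$ acts trivially on oriented components. Choose a standard orientation on one component in each orbit of $\pi_0|\mathcal M|$, and translate it to the others. The resulting orientation of $\mathcal N$ satisfies (I). It is standard on every component, so it satisfies (II) by Lemma 5.4. Lemma 5.3 completes the proof. ∎

## 6 Examples

**Example 6.1.** Let $X$ be a very general Calabi–Yau complete intersection threefold of degree $d$ in projective space. The Lefschetz theorem gives $(*)$ and $\operatorname{Pic}X=\mathbb Zh$. The algebraic intermediate Jacobian vanishes by Griffiths' monodromy argument [Gr], so (B) and (C) hold.

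The class $h^2$ is $d$ times a generator of $H^4(X,\mathbb Z)$. So (A) always holds for $L=\mathcal O(1)$, and it holds for $L=\mathcal O$ exactly when $d$ is odd. The existence of self-dual orientation data is as follows.

| | $L=\mathcal O$ | $L=\mathcal O(1)$ |
|---|---|---|
| orthogonal | no | yes |
| symplectic | if and only if $d$ is odd | yes |

The first row holds for every smooth member of the family. The odd degrees belong to the quintic and to the intersection of two cubics.

**Example 6.2.** For symplectic complexes with $L=\mathcal O$, the very general quintic carries self-dual orientation data by Example 6.1. For the Fermat quintic, $\mathcal N$ is not orientable, by Example 2.5. The two threefolds have the same topological space $\mathcal B$. The difference between them is that on the Fermat quintic a torus of odd degree in $\mathcal B$ lifts to $|\mathcal N|$.

**Example 6.3.** Let $X$ be a smooth hypersurface of bidegree $(2,4)$ in $\mathbb P^1\times\mathbb P^3$, and let $L=\mathcal O$. The class of a K3 fibre is nonzero modulo 2 and has square zero, so (A) fails. Hence $\mathcal N$ is not orientable in either the orthogonal or the symplectic case.
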